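# Geometric factors and corner effects for an inclusion of arbitrary conductivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Choi, Helsing and Lim showed that certain geometric factors, computed from the generalized polarization tensors of an insulating piecewise analytic inclusion, are the Fourier coefficients of a generalized external angle. They asked for factors that reveal corners when the conductivity is arbitrary. We construct such factors. The $k$-th one uses tensors of order at most $k+1$ and coincides with the original factor for an insulator. Suppose that the boundary is Lipschitz and that its tangent has finite $p$-variation. For $p<3$, the $k$-th factor equals the $k$-th Fourier coefficient of the generalized external angle up to $o(1)$. For every $p<\infty$, the Abel means of the factors give each corner with its exact angle. Both ranges of $p$ are optimal for these factors. At positive finite conductivity, no formula in finitely many tensors can remove the error term.

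## 1 Introduction

Throughout, $\Omega\subset\mathbb R^2=\mathbb C$ is a bounded, simply connected Lipschitz domain with $0\in\Omega$. It has constant conductivity $\kappa\in[0,\infty]$, $\kappa\ne1$, and lies in a background of conductivity $1$. A harmonic polynomial $h$ gives rise to the potential $u$ with

$$
\nabla\cdot\big(1+(\kappa-1)1_\Omega\big)\nabla u=0,\qquad u-h=O(|z|^{-1})\ \text{ as } z\to\infty. \tag{1.1}
$$

The values $\kappa=0$ and $\kappa=\infty$ stand for an insulator and a perfect conductor. We set

$$\tau=\frac{1-\kappa}{1+\kappa}\in[-1,1]\setminus\{0\},\qquad \vartheta=1-\tau^2 .$$

The far field of $u-h$ is described by the generalized polarization tensors (GPTs) [2].

For an insulator, Kang, Lee and Lim [16] expressed the exterior Riemann mapping through the GPTs. Building on this, Choi, Helsing and Lim [8] defined geometric factors $\sigma_k$ from the GPTs of order at most $k+1$. Their main theorem says that

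$$\sigma_k=\widehat\Theta(k) \tag{1.2}$$

when $\partial\Omega$ is piecewise analytic. Here $\pi\Theta$ is the generalized external angle of the inverted boundary, which has a Dirac mass at every corner. Their paper closes with the problem of finding geometric factors that reveal corners at arbitrary conductivity.

For insulators, the regularity in (1.2) can be lowered by classical function theory (see Section 4.1). The essential restriction is therefore the one on $\kappa$. For $0<\kappa<\infty$, Choi, Kim and Lim [9, 10] wrote the GPTs in terms of Grunsky coefficients and derived approximate reconstruction formulas. Choi, Helsing, Kang and Lim [7] obtained an exact inversion formula for $C^{1,\alpha}$ domains and for star-shaped Lipschitz domains. That formula inverts infinite matrices, and each mapping coefficient requires all the GPTs. Finitely many GPTs identify an algebraic boundary of bounded degree [3].

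We define factors $\sigma_k^\tau$ by one Gram–Schmidt orthogonalization of the GPTs of order at most $k+1$. They equal $\sigma_k$ when $\kappa=0$ or $\infty$. Our main result, Theorem 4.4, states that

$$\sigma_k^\tau=\widehat\Theta(k)+o(1)$$

for **every** conductivity, provided that the tangent of $\partial\Omega$ has finite $p$-variation for some $p<3$. This covers piecewise $C^{1,\alpha}$ boundaries with $\alpha>1/3$, and it allows a dense set of corners. For every $p<\infty$, the Abel means of $\sigma_k^\tau$ recover all the Dirac masses of $\Theta$. We also show that neither range of $p$ can be enlarged and that the error term is unavoidable.

The orthogonalization is a Cholesky factorization of a function of the Grunsky matrix. It is modeled on the treatment of Bergman polynomials by Beckermann and Stylianopoulos [6], which corresponds to the limit $\tau\to0$. By a theorem of Johansson and Viklund [15], each corner contributes a Mellin convolution to the Grunsky matrix. The corresponding Cholesky factor is then a Wiener–Hopf factor, which commutes with that convolution. This is why the conductivity drops out of the corner contribution. As in [8], we pass to general domains through polygons.

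Section 2 defines the factors, and Section 3 treats curvilinear polygons. Section 4 contains the main theorem, and Section 5 gives the examples that show its sharpness. The longer proofs are in Section 6. The appendix states the classical theorems that we use.

## 2 Generalized polarization tensors and Grunsky coefficients

### 2.1 Multipole expansion

Let $h=\operatorname{Re}H$ with $H=\sum\alpha_nz^n$. Outside $\Omega$ we have $u=\operatorname{Re}U$ with $U$ holomorphic. In the normalization of [8],

$$
U(z)=H(z)-\sum_{m,n\ge1}\frac{\alpha_n\gamma^1_{mn}+\overline{\alpha_n}\gamma^2_{mn}}{z^m}\qquad(|z|\text{ large}). \tag{2.1}
$$

The numbers $\gamma^1_{mn},\gamma^2_{mn}$ with $m,n\le N$ are the GPTs of order at most $N$. Given a second polynomial $\tilde H=\sum\tilde\alpha_mz^m$, put

$$
\Gamma_1(\tilde H,H)=\frac1{\tau^2}\sum_{m,n\ge1}m\gamma^1_{mn}\tilde\alpha_m\alpha_n,\qquad
\Gamma_2(\tilde H,H)=-\frac1\tau\sum_{m,n\ge1}m\gamma^2_{mn}\tilde\alpha_m\overline{\alpha_n}.
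$$

### 2.2 Riemann mappings and the Grunsky matrix

Let $\Phi(\zeta)=C(\zeta+\mu_0+\mu_1\zeta^{-1}+\cdots)$, $C>0$, map $\{|\zeta|>1\}$ conformally onto the exterior of $\Omega$. Then

$$S(w)=1/\Phi(1/w)=C^{-1}\sum_{n\ge1}b_nw^n$$

maps the unit disk $\mathbb D$ onto the inverted domain $\Omega^r$. The recursion that defines $\sigma_k$ in [8] amounts to

$$\sum_{k\ge1}\sigma_kw^k=wS''(w)/S'(w). \tag{2.2}$$

The Faber polynomials $F_n$ and the Grunsky coefficients $g_{mn}=g_{nm}$ are defined by

$$
\log\frac{\Phi(\zeta)-z}{C\zeta}=-\sum_{n\ge1}\frac{F_n(z)}{n\zeta^{n}},\qquad
\log\frac{\Phi(\zeta)-\Phi(\xi)}{C(\zeta-\xi)}=-\sum_{m,n\ge1}\frac{g_{mn}}{\sqrt{mn}}\zeta^{-m}\xi^{-n}. \tag{2.3}
$$

The polynomials $f_n=F_n/\sqrt n$ satisfy

$$f_n(\Phi(\zeta))=\frac{\zeta^n}{\sqrt n}+\sum_{m\ge1}g_{mn}\frac{\zeta^{-m}}{\sqrt m}. \tag{2.4}$$

Since $\partial\Omega$ is a quasicircle, $G=(g_{mn})$ has norm less than $1$ on $\ell^2$; see (6.1). We write $e_n$ for the standard basis and take inner products linear in the first argument. The antilinear operator $\mathcal Gx=\overline{Gx}$ satisfies

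$$\langle y,\mathcal Gx\rangle=\langle x,\mathcal Gy\rangle,\qquad \langle e_m,\mathcal Ge_n\rangle=g_{mn}.$$

Its square is linear and nonnegative.

We now express $\sigma_k$ in these terms. With $\zeta=1/w$,

$$\log(CS')=\log(\Phi'/C)-2\log(\Phi/C\zeta),\qquad \zeta\Phi'(\zeta)S(w)=1+\sum_{k\ge1}F_k(0)w^k .$$

Using (2.3) and $g_{1m}=\sqrt m\,\mu_m$, we obtain

$$
\sigma_k=2\Big(b_{k+1}-\sum_{m+n=k}\sqrt m\,g_{1m}b_n\Big)-k\sum_{m+n=k}\frac{g_{mn}}{\sqrt{mn}},\qquad b_n=\frac{f_n'(0)}{\sqrt n\,f_1'(0)}. \tag{2.5}
$$

Here and below, $m,n\ge1$.

### 2.3 The GPTs in the Faber basis

We identify the polynomial $\sum x_nf_n+\text{const}$ with $x\in\ell^2$, and set

$$J=\vartheta(I-\tau^2\mathcal G^2)^{-1},\qquad K=\mathcal GJ\mathcal G,\qquad L=I-K=(I-\mathcal G^2)(I-\tau^2\mathcal G^2)^{-1}.$$

Then $0\le K\le\|G\|^2I$. The next formula is from [7, 9] for the domains treated there. Section 6.1 proves it for all Lipschitz domains.

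**Proposition 2.1.** *For polynomials $x,y$, we have $\Gamma_2(y,x)=\langle y,Lx\rangle$ and $\Gamma_1(y,x)=\langle y,\mathcal GLx\rangle$.*

In particular, $\Gamma_2$ is an inner product on polynomials modulo constants.

### 2.4 Geometric factors for arbitrary conductivity

**Definition 1.** Let $\varphi_1,\varphi_2,\dots$ be the Gram–Schmidt orthonormalization of $z,z^2,\dots$ with respect to $\Gamma_2$, with positive leading coefficients. Put

$$g^\tau_{mn}=\Gamma_1(\varphi_m,\varphi_n),\qquad b_n^\tau=\frac{\varphi_n'(0)}{\sqrt n\,\varphi_1'(0)}.$$

The *geometric factors* of the inclusion are $\sigma_k^\tau=2\eta_k^\tau-\rho_k^\tau$, where

$$
\eta_k^\tau=b^\tau_{k+1}-\sum_{m+n=k}\sqrt m\,g^\tau_{1m}b_n^\tau,\qquad
\rho_k^\tau=k\sum_{m+n=k}\frac{g^\tau_{mn}}{\sqrt{mn}}.
$$

Only $\tau$ and the GPTs of order at most $k+1$ enter $\sigma_k^\tau$. If $\tau=\pm1$, then $L=I$ and $\varphi_n=f_n-f_n(0)$, so $\sigma_k^\tau=\sigma_k$ by (2.5).

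To compare $g^\tau_{mn}$ with $g_{mn}$, let $\Pi_n$ be the projection onto the span of $e_1,\dots,e_{n-1}$. Set

$$Y_n=(I-\Pi_nK\Pi_n)^{-1}\Pi_n,\qquad u_n=\mathcal Ge_n,\qquad r_n=Y_nKe_n=Y_nJ\mathcal Gu_n .$$

Since $\Pi_nL(e_n+r_n)=0$, we have $\varphi_n=c_n(e_n+r_n)$, where

$$c_n^{-2}=1-\langle Ke_n,e_n\rangle-\langle Y_nKe_n,Ke_n\rangle,\qquad 0\le c_n-1\lesssim\|u_n\|^2 . \tag{2.6}$$

Expanding $\langle\varphi_m,\mathcal GL\varphi_n\rangle$ gives

$$g^\tau_{mn}=c_mc_n(g_{mn}+d_{mn}), \tag{2.7}$$

$$d_{mn}=-\langle J\mathcal Gu_n,u_m\rangle+\langle Lr_m,u_n\rangle+\langle Lr_n,u_m\rangle+\langle r_m,\mathcal GLr_n\rangle. \tag{2.8}$$

## 3 Geometric factors for a curvilinear polygon

We call $\Omega$ a curvilinear polygon if $\Omega^r$ is a simple polygon. Let $\Phi(z_1),\dots,\Phi(z_M)$ be its corners, and let $\pi a_l\in(0,2\pi)$ be their openings measured outside $\Omega$. For piecewise analytic Jordan curves with such corners, [15, Theorem 1.7] gives, for all $m,n$,

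$$
\sqrt{mn}\,g_{mn}=\sum_{l=1}^Mz_l^{m+n}\,\mathsf g_l\Big(\log\frac mn\Big)+O\big((m+n)^{-a}\big),\qquad
\mathsf g_l(x)=\frac{-a_l\sin\pi a_l}{2\pi(\cosh a_lx-\cos\pi a_l)}, \tag{3.1}
$$

where $a=\min(1,a_1,\dots,a_M)$. For $m$ comparable to $n$, each term of (2.8) is thus $O(1/n)$, like $g_{mn}$ itself. At this order the four terms cancel.

**Lemma 3.1.** *For a curvilinear polygon, $\sqrt{mn}\,d_{mn}\to0$ as $m,n\to\infty$ with $m/n$ bounded above and below.*

*Proof.* We may assume that $\log(m/n)\to x\in\mathbb R$.

*Reduction to convolutions.* Let $I_j=[\log\frac jn,\log\frac{j+1}n)$. Define contractions $\Lambda_l:L^2(\mathbb R)\to\ell^2$ by

$$(\Lambda_l\mathsf f)_j=\bar z_l^{\,j}\,|I_j|^{-1/2}\int_{I_j}\mathsf f .$$

If $\mathsf f$ is continuous and decays exponentially, this vector differs by $o(1)$ in $\ell^2$ from $\big(\bar z_l^{\,j}j^{-1/2}\mathsf f(\log\frac jn)\big)_j$. Hence (3.1) gives

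$$
\sqrt n\,u_n=\sum_l\bar z_l^{\,n}\Lambda_l\mathsf g_l+o(1),\qquad
\sqrt m\,u_m=\sum_l\bar z_l^{\,m}\Lambda_l\big[\mathsf g_l(\cdot-x)\big]+o(1). \tag{3.2}
$$

For fixed $\mathsf f,\mathsf h\in L^2(\mathbb R)$ we also have

$$
\begin{aligned}
\langle\Lambda_l\mathsf f,\Lambda_{l'}\mathsf h\rangle&\to\delta_{ll'}\langle\mathsf f,\mathsf h\rangle, &
\mathcal G\Lambda_l\mathsf f&=\Lambda_l(\mathsf g_l*\bar{\mathsf f})+o(1),\\
\Pi_n\Lambda_l\mathsf f&=\Lambda_l(1_{(-\infty,0)}\mathsf f), &
\Pi_m\Lambda_l\mathsf f&=\Lambda_l(1_{(-\infty,x)}\mathsf f)+o(1).
\end{aligned} \tag{3.3}
$$

The second line is immediate. For the first, it suffices to take $\mathsf f,\mathsf h\in C_c^\infty$. The remainder in (3.1) contributes a Hilbert–Schmidt operator to $G$, which is negligible because $\Lambda_l\mathsf f\to0$ weakly. Applied to the sampled vector, the term of index $l'$ has $i$-th coordinate

$$\bar z_{l'}^{\,i}\,i^{-1/2}\sum_j(\bar z_{l'}z_l)^j\,j^{-1}\,\mathsf g_{l'}\big(\log\tfrac ij\big)\,\bar{\mathsf f}\big(\log\tfrac jn\big).$$

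For $l'=l$, the sum is a Riemann sum for the convolution, with error $O(n^{-1}e^{-a|\log(i/n)|})$. For $l'\ne l$, summation by parts bounds the whole sum by that quantity. The inner products are handled in the same way. This proves (3.3).

It follows that convolution with $\mathsf g_l$ has norm at most $\|G\|<1$. The relations (3.3) therefore pass to the Neumann series for $J$, $L$, $Y_m$ and $Y_n$. With (3.2), we find

$$\sqrt{mn}\,d_{mn}=\sum_lz_l^{m+n}\mathsf d_l+o(1),$$

where $\mathsf d_l$ is the expression (2.8) formed with the limiting functions and operators.

*The cancellation.* Fix $l$ and omit it from the notation. All functions that occur are real. The limit of $L$ is $\mathsf L\mathsf f=\mathsf f-\mathsf k*\mathsf f$, where $\mathsf k\in L^2$ is the even function with

$$\hat{\mathsf k}=\vartheta\hat{\mathsf g}^2/(1-\tau^2\hat{\mathsf g}^2).$$

The vectors $J\mathcal Gu_n$, $r_n$ and $r_m$ correspond to $\mathsf k$, $\mathsf r$ and $\mathsf r(\cdot-x)$. By the definition of $Y_n$, the function $\mathsf r\in L^2$ is supported in $(-\infty,0]$, while $\mathsf w=\mathsf L\mathsf r-\mathsf k$ is supported in $[0,\infty)$. Write $\check{\mathsf r}(y)=\mathsf r(-y)$. Then (2.8) becomes $\mathsf d=(\mathsf g*\mathsf e)(x)$, where

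$$\mathsf e=-\mathsf k+\mathsf L(\check{\mathsf r}+\mathsf r)+\check{\mathsf r}*\mathsf L\mathsf r=\mathsf w+\check{\mathsf r}+\check{\mathsf r}*\mathsf w .$$

The first expression is even, since $\check{\mathsf r}*\mathsf L\mathsf r$ has Fourier transform $(1-\hat{\mathsf k})|\hat{\mathsf r}|^2$. The second is a function in $L^2+L^\infty$ supported in $[0,\infty)$. Hence $\mathsf e=0$ almost everywhere. ∎

## 4 Analysis of corner effects

### 4.1 The generalized external angle

The $p$-variation of a function $v$ is

$$V_p(v)=\sup\Big(\sum_i|v(t_{i+1})-v(t_i)|^p\Big)^{1/p},$$

with the supremum taken over the partitions of one period. It does not depend on the parametrization.

**Definition 2.** For $1\le p<\infty$, we write $\Omega\in\mathcal V_p$ if the unit tangent of $\partial\Omega$ agrees almost everywhere with a function of finite $p$-variation.

These classes increase with $p$. The class $\mathcal V_1$ consists of the Lipschitz domains of bounded rotation. It contains the convex domains and the piecewise analytic domains of [8]. A piecewise $C^{1,\alpha}$ domain without cusps belongs to $\mathcal V_{1/\alpha}$.

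Suppose that the tangent has one-sided limits everywhere, as it does for $\Omega\in\mathcal V_p$. Let $\theta(t)$ be the direction angle of the forward tangent of $\partial\Omega^r$ at $S(e^{2\pi\mathrm it})$. We choose it with jumps of modulus less than $\pi$, so that $\theta(t+1)=\theta(t)+2\pi$. Inversion is smooth near the boundary, so $V_p(\theta)<\infty$ if $\Omega\in\mathcal V_p$. Define

$$\Theta=\frac1\pi\frac{d\theta}{dt}\quad\text{(a periodic distribution)},\qquad \beta(t)=\frac{\theta(t+)-\theta(t-)}\pi .$$

For piecewise analytic curves this is the $\Theta$ of [8]. The interior angle of $\Omega$ at $\Phi(e^{-2\pi\mathrm it})$ is $\pi(1+\beta(t))$.

Put $\psi=\log(CS')$. By a classical generalization of the Schwarz–Christoffel formula [17, Theorem 3.15], $\operatorname{Im}\psi$ is the Poisson integral of $\theta(t)-2\pi t$, up to a constant. Consequently

$$
\sigma_k=\widehat\Theta(k),\qquad \lim_{r\to1}(1-r)\sum_{k\ge1}\widehat\Theta(k)r^ke^{2\pi\mathrm ikt}=\beta(t). \tag{4.1}
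$$

The first identity follows from (2.2). The second is clear for step functions. It extends by uniform approximation, because $(1-|w|)|f'(w)|\lesssim\|\operatorname{Im}f\|_\infty$ for holomorphic $f$.

We need one more standard fact. If $v$ is periodic, then $\int_0^1|v(t+y)-v(t)|^q\,dt\lesssim|y|\,V_q(v)^q$. Let $f$ be holomorphic with $\operatorname{Im}f$ the Poisson integral of $v$, and let $M_q$ denote integral means. For $2\le q<\infty$, the Hardy–Littlewood estimate gives

$$M_q(r,f')\lesssim V_q(v)\,(1-r)^{1/q-1}. \tag{4.2}$$

### 4.2 Approximation by polygons

A *Beltrami coefficient of $\Omega$* is a function $\nu=\bar\partial E/\partial E$ on $\mathbb D$, where $E$ is a quasiconformal homeomorphism of the plane that extends $\Phi$. Let $A_j=\{2^{-j-1}<1-|z|\le2^{-j}\}$ for $j\ge0$, and put

$$\|\nu\|_{(p)}=\|\nu\|_\infty+\sup_j\Big(4^j\int_{A_j}|\nu|^p\Big)^{1/p}.$$

Note that $\|\nu\|_{(q)}\lesssim\|\nu\|_{(p)}$ for $q\ge p$.

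**Lemma 4.1.** *Let $\Omega\in\mathcal V_p$ with $2\le p<\infty$. There are a Beltrami coefficient $\nu$ of $\Omega$ and Beltrami coefficients $\nu_j$ of curvilinear polygons such that $\|\nu\|_{(p)}<\infty$ and $\|\nu_j-\nu\|_{(q)}\to0$ for every $q>p$.*

*Proof.* *A single polygon.* Let $P$ be a polygon containing $0$. Erect a thin triangle inside $P$ on each side, and reflect it in that side. Removing the triangles from $P$ gives a polygon $P^-$, and adding their mirror images gives a polygon $P^+$. The reflections map $\partial P^-$ onto $\partial P^+$ in a bi-Lipschitz way. By the Beurling–Ahlfors theorem [4], they extend to a sense-reversing quasiconformal map of $P^-$ onto the exterior of $P^+$.

We obtain a reflection in $\partial P$ that is anticonformal on the triangles. Near the unit circle, the resulting Beltrami coefficient is supported in finitely many Stolz angles. Its norm $\|\cdot\|_{(p)}$ is therefore finite.

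*The approximation.* Sampling $\theta$ on suitable partitions gives step functions $\theta_j\to\theta$ uniformly, with $V_p(\theta_j)$ bounded. Hence $V_q(\theta_j-\theta)\to0$ for $q>p$.

Let $\psi_j$ be obtained from $\theta_j$ as $\psi$ is from $\theta$, with $\psi_j(0)=0$. Put $S_j(w)=C^{-1}\int_0^we^{\psi_j}$. For large $j$ the jumps of $\theta_j$ have modulus less than $\pi$, so $S_j$ is a bounded Schwarz–Christoffel integral. The difference of the Schwarzian derivatives of $S_j$ and $S$ is

$$D_j=(\psi_j-\psi)''-\tfrac12(\psi_j-\psi)'(\psi_j+\psi)' .$$

Let $D_j^*(z)$ be the supremum of $(1-|w|)^2|D_j(w)|$ over a hyperbolic disk of fixed radius about $\bar z$. The functions $(1-|w|)|(\psi_j+\psi)'|$ are uniformly bounded. So (4.2) and the Cauchy estimates give

$$\|D_j^*\|_{(q)}\lesssim V_q(\theta_j-\theta)\qquad(q\ge p). \tag{4.3}$$

By Theorem A.1, for $j\ge j_0$ the map $h_j=S_j\circ S^{-1}$ is univalent and has a quasiconformal extension, again denoted by $h_j$. In particular, $S_j(\mathbb D)$ is a simple polygon. Extend $S_{j_0}$ to a map $\tilde S_{j_0}$ of the sphere by the reflection constructed above. Put

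$$\tilde S=h_{j_0}^{-1}\circ\tilde S_{j_0},\qquad \tilde S_j=h_j\circ\tilde S .$$

Let $\nu$ and $\nu_j$ be the Beltrami coefficients of $1/\tilde S(1/z)$ and $1/\tilde S_j(1/z)$.

With the reflection $\lambda$ of Theorem A.1, write $\tilde S(1/z)=\lambda(S(w))$. The map $\bar z\mapsto w$ is a quasiconformal self-map of $\mathbb D$ that fixes the boundary pointwise. It therefore moves points a bounded hyperbolic distance. Take this bound as the radius in $D_j^*$. The chain rule and Theorem A.1 then give $|\nu_j-\nu|\lesssim D_j^*$. Both assertions follow from (4.3) and $\|\nu_{j_0}\|_{(p)}<\infty$. ∎

The next two propositions, proved in Sections 6.2 and 6.3, allow us to pass to the limit. A tilde marks the quantities of a second domain. The constants in (4.4)–(4.6) depend only on $k_0$, $B$ and the exponent $p$ or $q$.

**Proposition 4.2.** *Let $2\le p\le3$. Suppose that $\nu,\tilde\nu$ are Beltrami coefficients with $\|\cdot\|_\infty\le k_0<1$ and $\|\cdot\|_{(p)}\le B$. There is $s>0$ such that, for $m\le n$,*

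$$
\sqrt{mn}\,|d_{mn}|\lesssim\Big(\frac mn\Big)^s,\qquad
\sqrt{mn}\,|g^\tau_{mn}-g_{mn}-d_{mn}|\lesssim\Big(\frac mn\Big)^sm^{\frac23-\frac2p},\qquad c_n-1\lesssim n^{-2/p}, \tag{4.4}
$$

$$\sqrt{mn}\,|d_{mn}-\tilde d_{mn}|\lesssim\|\nu-\tilde\nu\|_{(3)}. \tag{4.5}$$

*Moreover, $b_k^\tau\to0$ and $\eta_k^\tau\to0$ for every $\Omega\in\mathcal V_3$.*

**Proposition 4.3.** *Let $2\le q<\infty$. Suppose that $\nu,\tilde\nu$ are Beltrami coefficients with $\|\cdot\|_\infty\le k_0<1$ and $\|\cdot\|_{(q)}\le B$. Then*

$$\sup_{w\in\mathbb D}\,(1-|w|)\Big|\sum_k(\rho^\tau_k-\tilde\rho^\tau_k)w^k\Big|\lesssim\|\nu-\tilde\nu\|_{(q)}. \tag{4.6}$$

*Moreover, $(1-|w|)\sum_k\eta_k^\tau w^k\to0$ as $|w|\to1$ for every Lipschitz $\Omega$.*

### 4.3 Corner effects

**Theorem 4.4.** *Let $\Omega\in\mathcal V_p$ with $1\le p<\infty$, and let $\kappa\in[0,\infty]\setminus\{1\}$.*

1. *If $\kappa=0$ or $\kappa=\infty$, then $\sigma_k^\tau=\widehat\Theta(k)$ for all $k\ge1$.*
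2. *If $p<3$, then for every $\kappa$,*
$$\sigma_k^\tau=\widehat\Theta(k)+o(1)\qquad(k\to\infty).$$
3. *For every $p$, every $\kappa$ and every $t$,*
$$\lim_{r\to1}\,(1-r)\sum_{k\ge1}\sigma_k^\tau\,r^ke^{2\pi\mathrm ikt}=\beta(t).$$

*Proof.* Part 1 follows from Section 2.4 and (4.1). For the other parts we may assume $p\ge2$. Take $\nu$ and $\nu_j$ from Lemma 4.1.

Let $p<3$. By (4.5) and Lemma 4.1 with $q=3$, the conclusion of Lemma 3.1 holds for $\Omega$. Together with (4.4), this shows that

$$\varepsilon_{mn}:=\sqrt{mn}\,|g^\tau_{mn}-g_{mn}|$$

tends to zero when $m,n\to\infty$ with bounded ratio. Also $\varepsilon_{mn}\lesssim(m/n)^s$ for $m\le n$. For $0<\delta<1/2$ we obtain

$$
|\rho_k^\tau-\rho_k^1|\le4\sum_{m\le k/2}\frac{\varepsilon_{m,k-m}}m
\lesssim\delta^s+\frac1\delta\max_{\delta k\le m\le k/2}\varepsilon_{m,k-m}.
$$

Let $k\to\infty$ and then $\delta\to0$. Since $\eta_k^\tau$ and $\eta_k^1$ tend to zero, we get $\sigma_k^\tau-\sigma_k^1\to0$. As $\sigma_k^1=\widehat\Theta(k)$, this proves part 2.

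For part 3, the preceding argument shows that

$$(1-|w|)\sum_k(\rho_k^\tau-\rho_k^1)w^k\to0\qquad(|w|\to1)$$

for every curvilinear polygon. Apply (4.6) with some $q>p$, both for $\tau$ and for $1$. It shows that the left-hand side for $\Omega$ is a uniform limit of those for the polygons, so it also tends to zero. The last assertion of Proposition 4.3 and (4.1) complete the proof. ∎

The corner criterion of [8] now holds at every conductivity.

**Corollary 4.5.** *If $\Omega\in\mathcal V_1$, then*

$$\lim_{N\to\infty}\frac1N\sum_{k=1}^N|\sigma_k^\tau|^2=\sum_{0\le t<1}\beta(t)^2 .$$

*If $\partial\Omega$ is piecewise $C^2$ with corner parameters $t_l$, then $\sigma_k^\tau=\sum_l\beta(t_l)e^{-2\pi\mathrm ikt_l}+o(1)$. In that case, $\sigma_k^\tau\to0$ if and only if there is no corner.*

*Proof.* For $\Omega\in\mathcal V_1$, the distribution $\Theta$ is a finite measure with atoms $\beta(t)$, and Wiener's theorem applies. In the piecewise $C^2$ case, the remaining part of $\Theta$ is integrable, and the Riemann–Lebesgue lemma applies. ∎

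### 4.4 Imaging with unknown conductivity

Let $\Delta_n=\det(-m\gamma^2_{ml})_{m,l\le n}$, with $\Delta_0=1$. Put

$$\ell_n=\Delta_n/\Delta_{n-1},\qquad \tau_n=2\ell_n^2/(n\ell_{2n}).$$

**Corollary 4.6.** *Part 2 of Theorem 4.4 remains true if $\tau$ is replaced by $\tau_{\lfloor(k+1)/2\rfloor}$ in the forms $\Gamma_1,\Gamma_2$ used to compute the $k$-th factor. That factor then depends only on the GPTs of order at most $k+1$.*

*Proof.* Assume $2\le p<3$. The monic orthogonal polynomial of degree $n$ is $\sqrt n\,C^n(e_n+r_n)$. Hence $\ell_n=\tau nC^{2n}c_n^{-2}$, and (4.4) gives

$$\tau/\tau_n=c_n^4c_{2n}^{-2}=1+O(n^{-2/p}).$$

The replacement multiplies each $g^\tau_{ij}$ by $\tau/\tau_n$ and leaves each $b_j^\tau$ unchanged. By (4.2), $\widehat\Theta(k)=O(k^{1-1/p})$. The factor therefore changes by $O(k^{1-3/p})=o(1)$. ∎

## 5 Examples

In this section $0<\kappa<\infty$ and $\kappa\ne1$, so that $\vartheta>0$.

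### 5.1 Domains with equal GPTs of low order

No choice of factors based on finitely many GPTs satisfies (1.2) exactly.

**Proposition 5.1.** *For every $N$, there are two piecewise analytic Lipschitz inclusions of conductivity $\kappa$ that have the same GPTs of order at most $N$, but different values of $\widehat\Theta(k)$ for each $1\le k\le N$.*

*Proof.* First give conductivity $\kappa$ to the annuli $j<|z|<j+t_j$, $1\le j\le N$. Let $\gamma(t)=(\gamma^2_{nn})_{n\le N}\in\mathbb R^N$. By separation of variables, $\gamma$ is smooth near $t=0$, and

$$\partial\gamma^2_{nn}/\partial t_j\,(0)=\tfrac n2(\kappa-\kappa^{-1})\,j^{2n-1}.$$

This matrix is invertible. So $\gamma$ is a diffeomorphism on a small closed ball about some point $t^0\in(0,\frac12)^N$.

Fix an integer $q>2N$ and a length $b\ge N+1$. Remove the sectors $|\arg z-(2l+1)\pi/q|\le\delta$ from the annuli. Then add the $\delta$-neighborhood of the $q$ segments $[0,be^{2\pi\mathrm il/q}]$. For small $\delta$, the result is a simply connected, piecewise analytic Lipschitz domain with $q$-fold symmetry. By this symmetry, the only GPTs of order at most $N$ that can be nonzero are the real numbers $\gamma^2_{nn}$.

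By the energy estimate, GPTs are continuous under almost everywhere convergence of uniformly elliptic conductivities that equal $1$ outside a fixed disk. So these $N$ numbers are continuous in $t$ and converge to $\gamma(t)$ uniformly on the ball as $\delta\to0$. By the Brouwer degree, they equal $\gamma(t^0)$ for some $t$ once $\delta$ is small.

Carry this out for $b=N+1$ and for $b=10(N+1)$. The first domain has $C\le N+2$. The second contains a segment of length $b$, so $C\ge b/4>N+2$.

Translate both domains by $-1/2$. They still contain the origin. Their GPTs of order at most $N$ still agree, since the forms in Proposition 2.1 are covariant under translation. Now $\Phi(\zeta)=C\zeta-\frac12+O(\zeta^{1-q})$, and (2.2) gives $\widehat\Theta(k)=2(2C)^{-k}$ for $k<q$. ∎

### 5.2 A domain of class $C^{1,1/3}$

In the next two examples we prescribe $\psi=\log S'$, with $S(0)=0$ and a small parameter $\epsilon>0$. Theorem A.2 shows that $S$ is univalent. The proofs are in Section 6.4.

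**Proposition 5.2.** *Let $N_l=10^l$ and*

$$\psi(w)=\epsilon\sum_{l\ge1}N_l^{-1/3}\big(w^{2N_l}+w^{3N_l}\big).$$

*Then $\partial\Omega$ is of class $C^{1,1/3}$, so $\Omega\in\mathcal V_3$. Along $k=4N_l$,*

$$\sigma_k^\tau-\widehat\Theta(k)=\tfrac8{27}\vartheta\epsilon^3+O(\epsilon^4)+o(1).$$

*Thus part 2 of Theorem 4.4 fails for $p=3$.*

### 5.3 A piecewise $C^1$ domain

Let $q_l=2^{4^l}$ and $d_l=q_l^{1/4}$. We borrow the sine sums of Fejér's example of a divergent Fourier series, which have modulus less than $2$. The Fejér–Riesz theorem gives polynomials $\chi_l$ of degree $d_l$ with

$$|\chi_l(e^{\mathrm ix})|^2=2+\sum_{j=1}^{d_l}\frac{\sin jx}j .$$

**Proposition 5.3.** *Let $\psi=\epsilon\psi^{\rm r}+\epsilon^2\psi^{\rm c}$, where*

$$\psi^{\rm r}(w)=\sum_{l\ge1}(\log q_l)^{-1/2}w^{q_l}\chi_l(w),\qquad \psi^{\rm c}(w)=-\log(1-w).$$

*Then $\partial\Omega$ is piecewise $C^1$ with a single corner, and $\beta(0)=\epsilon^2$. For small $\epsilon$, the means $(1-r)\sum_k\sigma_k^\tau r^k$ do not converge to $\beta(0)$. Thus finite $p$-variation cannot be replaced by piecewise continuity of the tangent in part 3 of Theorem 4.4.*

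## 6 Proofs

### 6.1 Proof of Proposition 2.1

Let $H=\sum x_nf_n$ be a polynomial, and put $\xi=(I+\tau\mathcal G)^{-1}x$. For finitely supported $y$, the area formula and (2.4) give

$$\int_\Omega\Big|\sum y_nf_n'\Big|^2=\pi\big(\|y\|^2-\|Gy\|^2\big).$$

So $V=\sum\xi_nf_n$ converges in $H^1(\Omega)$ modulo constants. The two sides of a Lipschitz curve have the same trace space, and the Dirichlet integral is conformally invariant. We may therefore pass to the limit in (2.4). The trace of $V\circ\Phi$ has coefficients $\xi$ with respect to $\zeta^n/\sqrt n$, and $G\xi$ with respect to $\zeta^{-m}/\sqrt m$.

The coefficients of $V+\tau\bar V$ are then $x$ and $G\xi+\tau\bar\xi$. Up to a constant, this function is the trace of a holomorphic function $U$ on the exterior of $\Omega$, with

$$(U-H)\circ\Phi=\sum_mv_m\frac{\zeta^{-m}}{\sqrt m},\qquad \bar v=\tau(I-\mathcal G^2)\xi=\tau Lx-\tau^2\mathcal GLx .$$

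On $\partial\Omega$, up to constants,

$$\operatorname{Re}U=(1+\tau)\operatorname{Re}V,\qquad \operatorname{Im}U=(1-\tau)\operatorname{Im}V .$$

By the Cauchy–Riemann equations, these are the transmission conditions for (1.1), including the cases $\tau=\pm1$. Hence $U$ is the function in (2.1).

For a polynomial $\tilde H=\sum y_mf_m$, integrate $(2\pi\mathrm i)^{-1}(U-H)\,d\tilde H$ over a large contour, once in $z$ and once in $\zeta$. This gives

$$\tau\Gamma_2(y,x)-\tau^2\Gamma_1(y,x)=\sum_my_mv_m=\tau\langle y,Lx\rangle-\tau^2\langle y,\mathcal GLx\rangle .$$

Separating the parts that are linear and antilinear in $x$ completes the proof. ∎

### 6.2 Proof of Proposition 4.2

**Step 1: a formula for $\mathcal G$.** Identify $\ell^2$ with the Bergman space of $\mathbb D$ by $e_n=\sqrt{n/\pi}\,z^{n-1}$. Let $\mathcal P$ be the Bergman projection. Let $T$ be the Beurling transform compressed to $\mathbb D$, so that $\|T\|_{L^2\to L^2}\le1$.

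The function $f_n\circ E$ solves the Beltrami equation with coefficient $\nu$, and it equals $z^n/\sqrt n+O(1/z)$ at infinity. As in the standard solution of that equation [4],

$$\bar\partial(f_n\circ E)=\sqrt\pi\,(I-\nu T)^{-1}\nu e_n .$$

Expand its Cauchy transform at infinity and compare with (2.4). This yields the classical formula

$$\mathcal Gf=\mathcal P\,\overline{(I-\nu T)^{-1}\nu f}. \tag{6.1}$$

We also recall Kühnau's bound $\|G\|\le\|\nu\|_\infty$. For $F=\sum x_nf_n\circ E$, the holomorphic part of $\partial F$ on $\mathbb D$ has norm $\sqrt\pi\|x\|$, and the antiholomorphic part of $\bar\partial F$ has norm $\sqrt\pi\|Gx\|$. The orthogonal remainders have equal norms, so the bound follows from $|\bar\partial F|\le\|\nu\|_\infty|\partial F|$.

**Step 2: weighted spaces.** For functions on $\mathbb D$, put

$$\|f\|_{q,s}^2=\sum_{j\ge0}4^{\,j(s+2/q-1)}\|f\|^2_{L^q(A_j)} .$$

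Let $X_{q,s}$ be the space of holomorphic functions with finite norm. For $|s|\le1/8$ we have the following facts.

* **(a)** $T$ and $\mathcal P$ are bounded in $\|\cdot\|_{q,s}$ for $q=\frac32,2,3$. Indeed, Theorem A.3 with the exponents $q-2\pm q/4$ shows that their blocks from $A_j$ to $A_i$ have norm $O(2^{-|i-j|/4})$ in $\|\cdot\|_{q,0}$.
* **(b)** $\|\nu f\|_{r,s}\lesssim\|\nu\|_{(3)}\|f\|_{q,s}$ if $0\le\frac1r-\frac1q\le\frac13$. Also $|\langle f,h\rangle|\le\|f\|_{3/2,s}\|h\|_{3,-s}$. Both are Hölder's inequality.
* **(c)** $X_{3/2,s}\subset X_{2,s}\subset X_{3,s}$, by the mean value inequality.
* **(d)** The $\Pi_n$ are contractions on $X_{2,s}$. They are uniformly bounded on $X_{3/2,s}$, by the theorem of M. Riesz on each circle.
* **(e)** $\|e_n\|_{q,s}\lesssim n^{s+1/q-1/2}$ for $\frac32\le q\le\infty$, and $\|x\|_{2,s}^2\asymp\sum n^{2s}|x_n|^2$.

The operator $\nu T$ has norm at most $k_0$ in $\|\cdot\|_{2,0}$. By (a) and interpolation with change of weight, its norm in $\|\cdot\|_{2,s}$ stays below $1$ for small $|s|$. So $\mathcal G$ is bounded on $X_{2,s}$ for these $s$.

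Apply the same interpolation to $f\mapsto\overline{\mathcal G\mathcal Pf}$. We obtain $s_0>0$ and $k_1<1$, depending only on $k_0$, such that

$$\|\mathcal G\|\le k_1,\qquad \|K\|\le\frac{\vartheta k_1^2}{1-\tau^2k_1^2}\le k_1^2\qquad\text{on }X_{2,s},\quad|s|\le s_0 . \tag{6.2}$$

Hence $J$, $L^{\pm1}$ and $Y_n$ are uniformly bounded on these spaces.

**Step 3: the gain of integrability.** We use the two identities

$$(I-\nu T)^{-1}\nu=\nu+(I-\nu T)^{-1}\nu T\nu=\nu+\nu T(I-\nu T)^{-1}\nu .$$

In the first, apply (b) along the exponents $\infty\to3\to2$, and then use (c). In the second, apply (b) along $3\to2\to\frac32$. For $|s|\le s_0$ this gives

$$\|u_n\|_{3,s}\lesssim\|\nu\|_{(3)}\,n^{s-1/2},\qquad \|\mathcal Gf\|_{3/2,s}\lesssim\|\nu\|_{(3)}\|f\|_{3,s}. \tag{6.3}$$

Next, we have

$$J=\vartheta I+\tau^2\mathcal GJ\mathcal G,\qquad L=I-\mathcal GJ\mathcal G,\qquad Y_n=\Pi_n+\Pi_n\mathcal GJ\mathcal GY_n .$$

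By (c), (d), (6.2) and (6.3), these operators are uniformly bounded on $X_{3/2,s}$. In particular,

$$\|J\mathcal Gu_n\|_{3/2,s}+\|r_n\|_{3/2,s}\lesssim n^{s-1/2}. \tag{6.4}$$

Fix $0<s\le s_0$. In each term of (2.8), measure the factor of index $m$ with the exponent $s$, and the factor of index $n$ with $-s$. The duality in (b) gives the first bound in (4.4). By the resolvent identity, every factor in these estimates is a Lipschitz function of $\nu$ in the norm $\|\cdot\|_{(3)}$. This proves (4.5).

**Step 4: the normalizing constants.** By (6.1) and Hölder's inequality,

$$\|u_n\|^2\lesssim\int|\nu|^2|e_n|^2\le\Big(\int|\nu|^p|e_n|^2\Big)^{2/p}\lesssim\|\nu\|_{(p)}^2\,n^{-2/p}. \tag{6.5}$$

The last step uses $\sum_jn\,4^{-j}e^{-(n-1)2^{-j}}\lesssim1/n$. With (2.6), this gives the third bound in (4.4). Furthermore,

$$\sqrt{mn}\,|g_{mn}|\le\sqrt{mn}\,\|e_m\|_{3/2,s}\|u_n\|_{3,-s}\lesssim m^{2/3}(m/n)^s. \tag{6.6}$$

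Since $g^\tau_{mn}-g_{mn}-d_{mn}=(c_mc_n-1)(g_{mn}+d_{mn})$, the second bound in (4.4) follows.

**Step 5: the term $\eta_k^\tau$.** Let $\Omega\in\mathcal V_3$. By Lemma 4.1, the previous steps apply with $p=3$. Since $\Omega^r$ is Lipschitz, $M_1(r,S')$ is bounded and $S$ is Hölder continuous with some exponent $a>0$. Hence $M_{3/2}(r,S')\lesssim(1-r)^{(a-1)/3}$. By (4.2),

$$M_1(r,S'')\le M_3(r,\psi')\,M_{3/2}(r,S')\lesssim(1-r)^{-1+a/3}.$$

Thus $b_n=O(n^{-1-a/3})$, that is, $f_n'(0)=O(n^{-1/2-a/3})$. Take $s<a/3$. By (6.4),

$$|\varphi_n'(0)|\lesssim|f_n'(0)|+\|r_n\|_{2,-s}\lesssim n^{-1/2-s}.$$

So $b_n^\tau=O(n^{-1-s})$. By (4.4) and (6.6), $\sqrt m\,g^\tau_{1m}=O(m^{-s})$. Therefore $\eta_k^\tau=O(k^{-s})$. ∎

### 6.3 Proof of Proposition 4.3

**Step 1: the Cholesky factor.** Let $Q_j$ be the projection onto the coordinates $2^j\le n<2^{j+1}$. For linear and antilinear operators, put

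$$\|X\|_W=\sum_{d\in\mathbb Z}\ \sup_{i-j=d}\|Q_iXQ_j\| .$$

This norm is submultiplicative. It is controlled by the norms of $X$ on $X_{2,s}$ and $X_{2,-s}$, where we fix $s=s_0$.

Define the upper triangular operator $R$ by $R\varphi_n=e_n$. Then $R^*R=L$, so $R$ and $R^{-1}$ are bounded on $\ell^2$. Moreover,

$$g^\tau_{mn}=\langle e_m,R\mathcal GR^{-1}e_n\rangle .$$

A bounded upper triangular matrix is also bounded on $X_{2,s}$. Indeed, conjugation by $\operatorname{diag}(n^s)$ multiplies its entries by $e^{-s|\log m-\log n|}$, which is an average of the multipliers $m^{\mathrm iy}n^{-\mathrm iy}$, $y\in\mathbb R$. The identities $R^{-1}=L^{-1}R^*$ and $R=(R^{-1})^*L$ then give boundedness on $X_{2,-s}$. Hence $\|R^{\pm1}\|_W\lesssim1$.

By (6.2), the same bound holds for the Cholesky factors $R_t$ of $L_t=(1-t)\tilde L+tL$, $0\le t\le1$.

**Step 2: triangular truncation.** Let $\mathcal T$ retain the entries of a matrix above the diagonal and half of each diagonal entry. As in the factorization theory of Gohberg and Krein [13], we differentiate $R_t^*R_t=L_t$ on finite sections. This gives

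$$\dot R_t=-\mathcal T\big((R_t^{-1})^*(K-\tilde K)R_t^{-1}\big)R_t . \tag{6.7}$$

With $s_k$ denoting singular values, put

$$|X|_\omega=\Big(\sum_k\frac{s_k(X)^2}k\Big)^{1/2},\qquad [X]=\|X\|_W+\sup_j|XQ_j|_\omega .$$

Inserting $\sum_iQ_i=I$ shows that $[X_1XX_2]\lesssim\|X_1\|_W[X]\|X_2\|_W$. For antilinear $X,Y$, with adjoints taken in the real inner product,

$$\|\mathcal T(X^*Y)\|_W\lesssim[X]\,[Y]. \tag{6.8}$$

Off the block diagonal, $\mathcal T$ keeps or deletes whole blocks. On a diagonal block, use Theorem A.4 and Horn's inequality

$$\sum_k\frac{s_k(Q_jX^*YQ_j)}k\le|XQ_j|_\omega\,|YQ_j|_\omega .$$

This proves (6.8).

Regard $\nu Q_j$ as an operator into $L^2(\mathbb D)$, and put $\|\nu\|_\omega=\|\nu\|_\infty+\sup_j|\nu Q_j|_\omega$. By Hölder's inequality, Jensen's inequality and the computation in (6.5),

$$|\nu Q_j|_\omega^q\lesssim\operatorname{tr}\big(Q_j|\nu|^2Q_j\big)^{q/2}\le\sum_{2^j\le n<2^{j+1}}\int|\nu|^q|e_n|^2\lesssim\|\nu\|_{(q)}^q . \tag{6.9}$$

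Formula (6.1) gives $[\mathcal G]\lesssim\|\nu\|_\omega$. With the resolvent identity it also gives $[\mathcal G-\tilde{\mathcal G}]\lesssim\|\nu-\tilde\nu\|_\omega$. Now insert

$$K-\tilde K=(\mathcal G-\tilde{\mathcal G})J\mathcal G+\tilde{\mathcal G}(J-\tilde J)\mathcal G+\tilde{\mathcal G}\tilde J(\mathcal G-\tilde{\mathcal G})$$

into (6.7), apply (6.8), and integrate in $t$. We obtain $\|R-\tilde R\|_W\lesssim\|\nu-\tilde\nu\|_{(q)}$. The same bound follows for $R\mathcal GR^{-1}-\tilde R\tilde{\mathcal G}\tilde R^{-1}$.

**Step 3: Abel means.** For antilinear $X$ and $\delta=1-|w|$, let

$$\mathcal A_w(X)=\delta\sum_{m,n}\Big(\sqrt{\tfrac mn}+\sqrt{\tfrac nm}\Big)\langle e_m,Xe_n\rangle\,w^{m+n}.$$

Then $\mathcal A_w(R\mathcal GR^{-1})=\delta\sum_k\rho_k^\tau w^k$. Testing each block on the vectors $(\sqrt m\,w^m)$ and $(w^n/\sqrt n)$ gives

$$|\mathcal A_w(X)|\lesssim\sum_{i,j}\|Q_iXQ_j\|\;\delta2^{\max(i,j)}\exp\big(-\delta2^{\max(i,j)}\big)\lesssim\|X\|_W . \tag{6.10}$$

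This proves (4.6). It also shows that $\mathcal A_w(X)\to0$ as $|w|\to1$ whenever $X$ is compact and $\|X\|_W<\infty$.

Finally,

$$1+\sum_k\eta_k^\tau w^k=\Big(1-\sum_m\sqrt m\,g^\tau_{1m}w^{m+1}\Big)\sum_nb_n^\tau w^{n-1}.$$

Step 1 applies to every Lipschitz domain. It gives $R\mathcal GR^{-1}e_1\in X_{2,s}$, so the first factor is $O(\delta^{s-1})$. Since $\Omega^r$ has finite area, $(f_n'(0))\in\ell^2$. As $R^{-1}$ is bounded, also $(\varphi_n'(0))\in\ell^2$. The second factor is therefore $O(\log^{1/2}(e/\delta))$, and the product is $o(1/\delta)$. ∎

### 6.4 Proofs of Propositions 5.2 and 5.3

Write $\psi=\sum_{k\ge1}\hat\psi(k)w^k$. After inversion, the extension in Theorem A.2 has Beltrami coefficient

$$\nu(z)=-z(1-|z|^2)\psi'(\bar z),$$

which is linear in $\psi$. The linear part of (6.1) is $\mathcal Hf=\mathcal P\overline{\nu f}$. Its entries are

$$h_{mn}=\int\nu e_me_n=-\sqrt{mn}\,\frac{\hat\psi(m+n)}{m+n+1}. \tag{6.11}$$

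**Proof of Proposition 5.2.** We have $|\psi'(w)|\lesssim\epsilon(1-|w|)^{-2/3}$. So $\psi$ is Hölder continuous with exponent $1/3$, and $\|\nu\|_{(3)}\lesssim\epsilon$.

The proof of (6.3) gives the same estimates for $\mathcal G-\mathcal H$, with $\epsilon^2$ in place of $\|\nu\|_{(3)}$. On $X_{3/2,s}$, the operators $J$, $L$ and $Y_n$ differ from $\vartheta I$, $I$ and $\Pi_n$ by $O(\epsilon^2)$. Hence (2.8) yields, for $m\le n$,

$$d_{mn}=\vartheta\sum_{i,j}h_{mi}h_{ij}h_{jn}\big(1_{j<m}+1_{i<n}-1\big)+O\big(\epsilon^4(mn)^{-1/2}(m/n)^s\big).$$

Let $m+n=k=4N$ with $N=N_l$. Then $h_{mn}=0$. By (6.5), and by (6.6) applied to $\mathcal G-\mathcal H$, the term $(c_mc_n-1)(g_{mn}+d_{mn})$ obeys the same error bound.

In a nonzero product, each of $m+i$, $i+j$ and $j+n$ is $2$ or $3$ times a power of $10$. These numbers satisfy

$$(m+i)+(j+n)=(i+j)+4N .$$

Comparing decimal digits forces $m+i=j+n=3N$ and $i+j=2N$. In particular, $j<m$ and $i<n$. Since $\eta_k^\tau,\eta_k^1\to0$, we find

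$$\sigma_k^\tau-\sigma_k=\frac{4\vartheta\epsilon^3}{(3N+1)^2(2N+1)}\sum_{i+j=2N}ij+O(\epsilon^4)+o(1)=\tfrac8{27}\vartheta\epsilon^3+O(\epsilon^4)+o(1).\qquad∎$$

**Proof of Proposition 5.3.** The series $\psi^{\rm r}$ converges uniformly. So $S'$ is $(1-w)^{-\epsilon^2}$ times a continuous nonvanishing function on $\overline{\mathbb D}$. This gives the assertions about the boundary. We mark the quantities associated with $\psi^{\rm r}$ and $\psi^{\rm c}$ by the same superscripts.

*Expansion in $\epsilon$.* By $|\chi_l|\le2$ and Bernstein's inequality,

$$|\nu^{\rm r}(z)|\lesssim\Big(\log\frac e{1-|z|}\Big)^{-1/2}.$$

Thus $\|\nu^{\rm r}Q_j\|\lesssim(1+j)^{-1/2}$. Since $Q_j$ has rank $2^j$, we get $\|\nu^{\rm r}\|_\omega<\infty$. Also $\|\nu^{\rm c}\|_{(2)}<\infty$, so $\|\nu^{\rm c}\|_\omega<\infty$ by (6.9). It follows from (6.1) that $[\mathcal G-\epsilon\mathcal H^{\rm r}]=O(\epsilon^2)$.

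Apply (6.7) and (6.8) with $\tilde K=0$. In the norm $\|\cdot\|_W$, they give first $R_t^{\pm1}=I+O(\epsilon^2)$ and then

$$R=I-\vartheta\epsilon^2Z+O(\epsilon^3),\qquad Z=\mathcal T\big((\mathcal H^{\rm r})^2\big).$$

Let $\mathcal G_0$ be the operator (6.1) for $\epsilon\nu^{\rm r}$. It is compact, because $\nu^{\rm r}$ tends to zero at the boundary. Moreover, $\mathcal G=\mathcal G_0+\epsilon^2\mathcal H^{\rm c}+O(\epsilon^3)$. Therefore, in $\|\cdot\|_W$,

$$R\mathcal GR^{-1}-\mathcal G=(\text{compact})+\vartheta\epsilon^4X+O(\epsilon^5),\qquad X=\mathcal H^{\rm c}Z-Z\mathcal H^{\rm c}.$$

By (4.1) and Step 3 of Section 6.3, it suffices to show that $\mathcal A_w(X)$ has a nonzero limit along $w=e^{-1/q_l}$.

*The limit.* Write $q=q_l$ and $d=d_l$. Compress $Z$ and $\mathcal H^{\rm c}$ to the blocks $Q_j$ with $|j-\log_2q|\le A$. By (6.10), the resulting change in $\mathcal A_w(X)$ tends to zero as $A\to\infty$, uniformly in $q$. We fix $A$, so that all indices are comparable to $q$.

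The entries of $(\mathcal H^{\rm r})^2$ are $\sum_i\overline{h^{\rm r}_{mi}}h^{\rm r}_{in}$. For large $l$, the earlier terms of $\psi^{\rm r}$ do not contribute, there are no cross terms, and the later terms contribute $O(q^{-3})$. In the $l$-th term, the weight coming from (6.11) is

$$\frac{\max(i,0)\sqrt{mn}}{(m+i+1)(n+i+1)}=\phi(n/q)+O(d/q),\qquad \phi(x)=x\max(1-x,0).$$

The remaining sum is the $(n-m)$-th Fourier coefficient of $|\chi_l|^2$, divided by $\log q$. Hence

$$Z_{mn}=\frac{\phi(n/q)}{2\mathrm i\,(n-m)\log q}+O(d/q)\qquad(1\le n-m\le d).$$

In addition, $Z_{nn}=O(1/\log q)$, and $Z_{mn}=O(q^{-3})$ for $n-m>d$.

So the absolute row and column sums of $Z$ are bounded. Except within distance $d$ of the ends of the range, its $n$-th row and its $n$-th column both sum to $-\frac{\mathrm i}8\phi(n/q)+o(1)$.

The entries $h^{\rm c}_{mn}=-\sqrt{mn}/((m+n)(m+n+1))$ are $O(1/q)$. They change by $O(d/q^2)$ when an index moves by at most $d$. Consequently

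$$\langle e_m,Xe_n\rangle=\sum_ih^{\rm c}_{mi}Z_{in}-\sum_i\overline{Z_{mi}}\,h^{\rm c}_{in}=-\frac{\mathrm i}8\Big(\phi\big(\tfrac mq\big)+\phi\big(\tfrac nq\big)\Big)h^{\rm c}_{mn}+o(1/q).$$

The excluded $O(d)$ rows and columns contribute $O(d/q)$ to $\mathcal A_w$. Letting $l\to\infty$ and then $A\to\infty$, we obtain

$$\mathcal A_w(X)\to\frac{\mathrm i}8\int_0^\infty\!\!\int_0^\infty\frac{\phi(x)+\phi(y)}{x+y}\,e^{-x-y}\,dx\,dy\ne0.\qquad∎$$

## 7 Conclusions

We constructed geometric factors for an inclusion of any constant conductivity, using GPTs of the same order as in the insulating case. They are asymptotic to the Fourier coefficients of the generalized external angle when the tangent has finite $p$-variation with $p<3$. They give every corner angle when $p<\infty$. This answers the question raised in [8].

The obstruction in Proposition 5.1 applies to every formula in finitely many GPTs. Propositions 5.2 and 5.3 concern the factors of Definition 1, and they do not exclude other constructions for rougher boundaries. Cusps and noisy data are not treated here.

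## Appendix A. Classical theorems used

**Theorem A.1** (Ahlfors [1]; see also Earle and Nag [12]). *Let $D$ be a quasidisk with hyperbolic density $\varrho$. There are a quasiconformal reflection $\lambda$ in $\partial D$ and constants $c_0,c_1>0$ with the following property. Let $h$ be locally univalent in $D$, with Schwarzian derivative $\mathcal S_h$ satisfying $\sup\varrho^{-2}|\mathcal S_h|<c_0$. Then $h$ extends to a quasiconformal homeomorphism of the sphere, and its complex dilatation satisfies*

$$|\nu_h(\lambda(z))|\le c_1\varrho(z)^{-2}|\mathcal S_h(z)|\quad\text{for almost every }z\in D .$$

The pointwise bound is read off from the explicit extension in those papers.

**Theorem A.2** (Becker [5]). *If $S$ is locally univalent in $\mathbb D$ and $\sup(1-|w|^2)|wS''/S'|<1$, then*

$$S(1/\bar w)=S(w)+(1/\bar w-w)S'(w)$$

*extends $S$ to a quasiconformal homeomorphism of the plane.*

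**Theorem A.3** ([11]; [14, Theorem 1.10]). *Let $1<q<\infty$ and $-1<a<q-1$. The compressed Beurling transform and the Bergman projection are bounded on $L^q(\mathbb D,(1-|z|)^a\,dA)$.*

For the Beurling transform this holds because $\min(1,|1-|z||)^a$ is a Muckenhoupt $A_q$ weight.

**Theorem A.4** (Matsaev; see [13, Chapter III]). *There is an absolute constant $c$ such that $\|\mathcal TY\|\le c\sum_ks_k(Y)/k$ for every finite square matrix $Y$.*
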